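\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On factors of sparse polynomials over some division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial with $s$ terms and bounded degree in each variable. Its factors have at most $s^{O(\log s)}$ terms, and it is an \emph{open question} whether over a field they have only $s^{O(1)}$ terms. We do not settle this question. We settle its analogue for division rings, where the answer is negative: an exact square root can have $s^{\Omega(\log s)}$ terms, which is optimal, and an exact quotient of two polynomials with at most $s$ terms can have $s^{\Omega(\sqrt{\log s})}$ terms. Any proof of a polynomial bound, even for roots or for quotients, must therefore use the commutativity of the coefficients. We also construct multilinear polynomials over $\Q$ whose truncated inverses have $s^{(\log s)^{1-o(1)}}$ terms at every vertex.
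\end{abstract}

\maketitle

\section{Introduction}

In \cite{vzGK}, von zur Gathen and Kaltofen asked how many terms a factor of a sparse polynomial can have. The polynomial $\prod_{i=1}^n(x_i^d-1)$ has $2^n$ terms and a factor with $d^n$ terms, so a polynomial bound requires a restriction on the \emph{individual degree}, that is, the largest degree in a single variable. Such a bound holds in individual degree $1$ \cite{SV} and in individual degree $2$ \cite{Vol}. For a polynomial in $n$ variables with $s$ terms and individual degree $d$, Bhargava, Saraf and Volkovich \cite{BSV} proved that every factor has at most $s^{O(d^2\log n)}$ terms. Bisht and Volkovich \cite{BV} studied exact roots and quotients, and obtained the bound $s^{O(d\log s)}$ for the quotient by a multilinear divisor. For recent algorithmic work see \cite{CS,BKRS}.

Let $D$ be a ring without zero divisors. All variables below commute with each other and with $D$. We write $\supp g\subset\Z^n$ for the set of exponents of a polynomial $g$, and $\|g\|$ for its cardinality. The symbol $\log$ denotes the logarithm to base $2$. We call the following property of $D$ (SF):
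\begin{quote}
\emph{For each $d$ there is a constant $C$ such that $\|g\|\le\|gh\|^{C}$ for all $n$ and all nonzero $g,h\in D[x_1,\dots,x_n]$ whose product has individual degree at most $d$.}
\end{quote}
The factor sparsity conjecture \cite{Vol,BSV} predicts a positive answer to the question:
\begin{quote}
\emph{Does (SF) hold for every field?}
\end{quote}

This paper falls short of answering that question. We determine what happens when multiplication is allowed to be noncommutative. The bound of \cite{BSV} remains valid in that setting, and our main result shows that its order of growth is then the true one.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic different from $2$. There is a division algebra $D$ over $k$ with the following properties.
\begin{enumerate}
\item For infinitely many $s$ there is a polynomial $g$ over $D$, of individual degree at most $2$, such that
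\[
\|g^2\|=s,\qquad \|g\|\ge s^{\frac14\log s}.
\]
\item For infinitely many $s$ there are polynomials $G,H$ over $D$, of individual degree at most $4$, such that $GH=HG\ne0$ and
\[
\|GH\|\le s,\qquad \|H\|\le s,\qquad \|G\|\ge s^{\frac1{32}\sqrt{\log s}}.
\]
\end{enumerate}
The coefficients of $g^2$ and of $GH$ lie in the centre of $D$.
\end{theorem}

By Proposition \ref{prop:upper}, the exponent in (1) is best possible up to a constant factor. We do not know whether the same is true in (2).

The closest earlier result is an example in \cite{BSV}, built from a Hadamard matrix, of a polytope in a bounded box with $s$ vertices and $s^{\Omega(\log s)}$ lattice points. It shows that counting the vertices of a Newton polytope cannot prove the conjecture, but it does not provide a factorization. We use the same polytope, together with the midpoint relations that appear in Reznick's mediated sets \cite{Rez}. Theorem \ref{thm:main} excludes every argument that remains valid over division rings. This includes arguments that use only monomials which occur once in a product, even when the cofactor is known to be sparse (Corollary \ref{cor:unique}).

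Our second result concerns ordinary polynomials. The bound of \cite{BV} for a quotient $f/h$ comes from expanding $1/h$ at a well chosen monomial of $h$ and truncating the series.

\begin{defn}
Let $h=\sum_{b\in B}c_bx^b$ be a multilinear polynomial over a field, with support $B$. For $b\in B$ put
\[
h_b=\sum_{b'\in B}c_{b'}x^{|b'-b|},
\]
where the absolute value is taken in each coordinate. The \emph{inverse of $h$ at $b$} is the formal power series $1/h_b$.
\end{defn}

Thus $h_b$ is obtained from $x^{-b}h$ by inverting the variables that occur in $x^b$. One might hope that a better choice of $b$ always leaves only polynomially many terms after truncation. This is not so.

\begin{theorem}\label{thm:inverse}
For infinitely many $s$ there is a nonzero multilinear polynomial $h$ over $\Q$ with $\|h\|\le s$ such that, for every $b\in\supp h$, the inverse of $h$ at $b$ contains at least
\[
s^{\log s/(16(\log\log s)^2)}
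\]
multilinear monomials.
\end{theorem}

Section 2 contains the upper bound for rings without zero divisors. In Section 3 we construct the algebra $D$. In Section 4 we write down the root and the quotient and prove Theorem \ref{thm:main}. Section 5, which is independent of the others, proves Theorem \ref{thm:inverse}. A counting lemma is proved in the Appendix.

\section{Supports of products}

\begin{defn}
Let $A,B\subset\Z^n$ be finite. A point $z$ is a \emph{unique sum} of $A$ and $B$ if there is exactly one pair $(a,b)\in A\times B$ with $a+b=z$.
\end{defn}

\begin{lemma}\label{lem:unique}
Let $g,h$ be nonzero polynomials over a ring without zero divisors. Every unique sum of $\supp g$ and $\supp h$ lies in $\supp(gh)$. The convex hull of $\supp g$ has at most $\|gh\|$ vertices.
\end{lemma}
\begin{proof}
The coefficient of $gh$ at a unique sum is a product of two nonzero coefficients. This proves the first assertion.

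Let $a$ be a vertex of the convex hull of $\supp g$. The linear forms whose maximum on $\supp g$ is attained only at $a$ form a nonempty open set. One of them also attains its maximum on $\supp h$ at a single point $b$, and then $a+b$ is a unique sum. Since a unique sum determines $a$, different vertices give different points of $\supp(gh)$.
\end{proof}

The next statement is the theorem of \cite{BSV}, with $\log s$ in place of $\log n$. Their proof does not use commutativity.

\begin{prop}\label{prop:upper}
Let $g,h$ be nonzero polynomials over a ring without zero divisors. If $gh$ has $s$ terms and individual degree at most $d$, where $d\ge1$, then
\[
\|g\|\le s^{\lceil 2d^2\ln(4s)\rceil}.
\]
\end{prop}
\begin{proof}
The degree in each variable is additive in products, so $\supp g\subset\{0,\dots,d\}^n$. Now apply Lemma \ref{lem:unique} and Lemma \ref{lem:appendix}.
\end{proof}

\section{Division algebras attached to affine subspaces}

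Let $M\ge2$ be even, and let $\V$ be the set of nonempty affine subspaces of $\F_2^M$. Those of dimension $0$ will be called points. For each $U\in\V$ of positive dimension we fix a partition $U=U'\sqcup U''$ into two parallel affine hyperplanes of $U$. The pair $\{U',U''\}$ determines $U$.

We use $2^M$ variables $x_u$, indexed by $u\in\F_2^M$. To $V\in\V$ we attach the exponent vector
\[
a_V(u)=1+\frac1{|V|}\sum_{v\in V}(-1)^{u\cdot v}.
\]

\begin{lemma}\label{lem:exponents}
The vectors $a_V$ are distinct and have entries in $\{0,1,2\}$. If $\dim U>0$, then $a_{U'}+a_{U''}=2a_U$. Moreover $|\V|\le2^{M(M+1)}$, and at least $2^{M^2/4}$ members of $\V$ have positive dimension.
\end{lemma}
\begin{proof}
A linear form on an affine space over $\F_2$ is either constant or takes both values equally often. So the entries lie in $\{0,1,2\}$. The function $a_V-1$ is the Fourier transform of the uniform probability measure on $V$, and hence determines $V$. The measure on $U$ is the average of those on $U'$ and $U''$, which gives the relation.

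Every member of $\V$ is the affine span of $M+1$ points, not necessarily distinct. This gives the upper bound. The graphs of the linear maps $\F_2^{M/2}\to\F_2^{M/2}$ give the lower bound.
\end{proof}

Let $Z_M=k[t_V:V\in\V]$ be a polynomial ring. Let $C_M$ be the Clifford algebra over $Z_M$ of the quadratic form
\[
\sum_{V\in\V}t_V\xi_V^2-\sum_{\dim U>0}t_U\,\xi_{U'}\xi_{U''}.
\]
It has generators $e_V$ with $e_V^2=t_V$ and, for $V\ne W$,
\begin{equation}\label{eq:clifford}
e_Ve_W+e_We_V=
\begin{cases}
-t_U&\text{if }\{V,W\}=\{U',U''\}\text{ for some }U,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Fix an order on $\V$. The Clifford algebra of a free quadratic module is a free module, and the increasing products of distinct generators form a basis \cite[\S9, no.~3]{Bou}.

Since $U'$ and $U''$ have the same dimension, there is a $Z_M$-algebra automorphism $\sigma$ of $C_M$ with
\[
\sigma(e_V)=e_V\quad\text{if }\dim V=0,\qquad
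\sigma(e_V)=-e_V\quad\text{if }\dim V>0.
\]
Let $R_M=C_M[j;\sigma]$ be the skew polynomial ring, in which $jc=\sigma(c)j$ for $c\in C_M$. As $\sigma^2=1$, the element $j^2$ is central. The ring $R_M$ is free of finite rank over the central polynomial ring $Z_M[j^2]$.

The next lemma is proved by the standard comparison with a ring whose generators commute up to sign.

\begin{lemma}\label{lem:domain}
A finite tensor product $R=R_{M_1}\otimes_k\cdots\otimes_kR_{M_r}$ has no zero divisors.
\end{lemma}
\begin{proof}
List the generators $e_V$ and $j$ of the successive factors as $y_1,\dots,y_N$. Since $t_V=e_V^2$, the ordered monomials $y^\nu=y_1^{\nu_1}\cdots y_N^{\nu_N}$, with $\nu\in\Z_{\ge0}^N$, form a $k$-basis of $R$.

In a factor $R_M$, give $e_V$ the weight $M+1-\dim V$ and give $j$ the weight $1$. Two distinct generators commute or anticommute, except for the pairs $e_{U'},e_{U''}$ within one factor. For these,
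\[
e_{U'}e_{U''}=-e_{U''}e_{U'}-e_U^2,
\]
and the last word has smaller weight than the other two. By induction on the weight, and then on the number of inversions, every word is therefore plus or minus its ordered rearrangement, plus a combination of ordered monomials of smaller weight. In particular,
\[
y^\mu y^\nu=\pm y^{\mu+\nu}+(\text{terms of smaller weight}).
\]

Order the exponents first by weight and then lexicographically. This order is compatible with addition. If two nonzero elements have largest exponents $\mu$ and $\nu$, it follows that $y^{\mu+\nu}$ has a nonzero coefficient in their product.
\end{proof}

\begin{cor}\label{cor:division}
Let $R$ be as in Lemma \ref{lem:domain}, and let $K$ be the fraction field of the central subring $Z=\bigotimes_iZ_{M_i}[j^2]$. Then $R\otimes_ZK$ is a division algebra containing $R$.
\end{cor}
\begin{proof}
It is a finite dimensional $K$-algebra without zero divisors. It contains $R$ because $R$ is free over $Z$.
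\end{proof}

Choose a sequence $M_1,M_2,\dots$ in which each even integer $M\ge2$ occurs $M$ times. The division algebras attached to its initial segments form an increasing chain. From now on $D$ denotes their union. All the elements $t_V$ and $j^2$ are central in $D$.

\section{Square roots and quotients}

We first work in a single copy of $R_M$. Put
\[
g=\sum_{V\in\V}e_Vx^{a_V},\qquad
f=\sum_{\dim V=0}t_Vx^{2a_V},\qquad
q=\sigma(g)\,g,
\]
where $\sigma$ acts on the coefficients.

\begin{lemma}\label{lem:square}
We have $g^2=f$.
\end{lemma}
\begin{proof}
By \eqref{eq:clifford},
\[
g^2=\sum_{V\in\V}t_Vx^{2a_V}-\sum_{\dim U>0}t_Ux^{a_{U'}+a_{U''}}.
\]
By Lemma \ref{lem:exponents}, the second sum cancels the terms of the first with $\dim V>0$.
\end{proof}

Inserting $j$ between the two factors destroys this cancellation.

\begin{lemma}\label{lem:twist}
We have $gjg=jq$, and $2^{M^2/4}\le\|q\|\le2^{2M^2+2M}$.
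\end{lemma}
\begin{proof}
The identity follows from $gj=j\sigma(g)$, and the upper bound from $\|q\|\le|\V|^2$.

Write $g=p+w$, where $p$ collects the terms indexed by points. By \eqref{eq:clifford} we have $wp=-pw$, so
\[
q=(p-w)(p+w)=p^2-w^2+2pw.
\]
The coefficients of $p^2$ and $w^2$ lie in $Z_M$. The element $1$ and the products $e_Pe_V$, with $P$ a point and $\dim V>0$, are linearly independent over $Z_M$. Since $2\ne0$, every vector $a_P+a_V$ of this kind belongs to $\supp q$. For fixed $P$ these vectors are distinct, and there are at least $2^{M^2/4}$ of them.
\end{proof}

Now take the $M$ commuting copies of $R_M$ in $D$, and give each its own set of variables. Denote the objects of the $i$th copy by $g_i,f_i,q_i,j_i$. The elements $j_1,\dots,j_M$ commute and are algebraically independent over $k$. The field $k(j_1,\dots,j_M)$ is a Kummer extension of the central field $k(j_1^2,\dots,j_M^2)$, with basis
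\[
j_S=\prod_{i\in S}j_i,\qquad S\subset I=\{1,\dots,M\}.
\]
Put $\alpha=1+j_1+\cdots+j_M$, and write
\[
\alpha^{-1}=\sum_{S\subset I}c_Sj_S,\qquad c_S\in k(j_1^2,\dots,j_M^2).
\]
Each term of $\alpha$ involves at most one copy, while its inverse has a term involving all of them.

\begin{lemma}\label{lem:top}
We have $c_I\ne0$.
\end{lemma}
\begin{proof}
Projecting onto the corresponding character of the Galois group gives
\[
c_Ij_I=2^{-M}\sum_{\epsilon\in\{\pm1\}^M}
\frac{\epsilon_1\cdots\epsilon_M}{1+\epsilon_1j_1+\cdots+\epsilon_Mj_M}.
\]
The denominators define distinct hyperplanes. So the right side has a pole along each of them, and is not zero.
\end{proof}

\begin{prop}\label{prop:quotient}
Let $\gamma=g_1\cdots g_M$ and $\Phi=f_1\cdots f_M$, and define
\[
G=\gamma\alpha^{-1}\gamma,\qquad H=\gamma\alpha\gamma.
\]
Then $GH=HG=\Phi^2$, and
\[
\|\Phi^2\|\le2^{2M^2},\qquad \|H\|\le2^{4M^2},\qquad \|G\|\ge2^{M^3/4}.
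\]
\end{prop}
\begin{proof}
Different copies commute, so Lemma \ref{lem:square} gives $\gamma^2=\Phi$. This polynomial is central. Hence
\[
GH=\gamma\alpha^{-1}\Phi\alpha\gamma=\Phi\gamma^2=\Phi^2,
\]
and likewise $HG=\Phi^2$. Since $\|\Phi\|=2^{M^2}$, the first bound follows.

By Lemmas \ref{lem:square} and \ref{lem:twist}, for every $S\subset I$ we have
\begin{equation}\label{eq:component}
\gamma j_S\gamma=j_S\prod_{i\in S}q_i\prod_{i\notin S}f_i.
\end{equation}
The polynomial $H$ is the sum of these expressions over $|S|\le1$. Using $M\le2^{M-1}$ and $2M\le M^2$, we obtain
\[
\|H\|\le2^{M^2}+M\,2^{2M^2+2M}\,2^{M(M-1)}\le2^{4M^2}.
\]

The polynomial $G$ is the sum of the expressions \eqref{eq:component} multiplied by the central elements $c_S$. Let $K$ be the field of Corollary \ref{cor:division} for the $M$ copies in use, and let $C$ be the $K$-algebra generated by their elements $e_V$. The coefficients of the $q_i$ and $f_i$ lie in $C$, and the sum $\sum_Sj_SC$ is direct. So no cancellation occurs between different sets $S$. By Lemma \ref{lem:top},
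\[
\|G\|\ge\|q_1\cdots q_M\|=\|q\|^M\ge2^{M^3/4}.
\]
The equality holds because the $q_i$ involve disjoint sets of variables and $D$ has no zero divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), take $s=2^M$. By Lemmas \ref{lem:exponents} and \ref{lem:square}, the polynomial $g$ has individual degree at most $2$, its square has exactly $s$ terms, and
\[
\|g\|=|\V|\ge2^{M^2/4}=s^{\frac14\log s}.
\]

For (2), take $s=2^{4M^2}$ and apply Proposition \ref{prop:quotient}. The polynomials $G$ and $H$ have individual degree at most $4$, and
\[
2^{M^3/4}=s^{M/16}=s^{\frac1{32}\sqrt{\log s}}.
\]
The coefficients of $f$ and $\Phi^2$ are polynomials in the central elements $t_V$.
\end{proof}

The following consequence makes no reference to coefficients.

\begin{cor}\label{cor:unique}
For infinitely many $s$ there are $n$ and nonempty sets $A,B\subset\{0,\dots,4\}^n$ with at most $s$ unique sums, such that $|B|\le s$ and $|A|\ge s^{\frac1{32}\sqrt{\log s}}$.
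\end{cor}
\begin{proof}
Take $A=\supp G$ and $B=\supp H$, and use Lemma \ref{lem:unique}.
\end{proof}

\begin{remark}
The construction does not specialize to a counterexample over a field. Lemma \ref{lem:square} depends on relations $e_Ve_W+e_We_V=0$, which nonzero elements of a field of characteristic different from $2$ cannot satisfy.
\end{remark}

\section{Inverses of multilinear polynomials}

In this section the coefficients are rational. Let $\kappa$ be a large power of $2$, and put
\[
T=2^\kappa,\qquad L=\kappa+\log\kappa,\qquad m=2^L\kappa=T\kappa^2.
\]

\subsection{Cells}

For $0\le l\le L$, let $\Omega_l$ be the field with $2^{m/2^l}$ elements. In particular $|\Omega_L|=T$. For $l<L$, fix a bijection of $\Omega_l$ with $\Omega_{l+1}^2$ and distinct elements $\tau_{l,1},\dots,\tau_{l,T}$ of $\Omega_{l+1}$. Define
\[
\pi_{l,i}\colon\Omega_l\to\Omega_{l+1},\qquad (y,z)\mapsto y+\tau_{l,i}z.
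\]

\begin{defn}
A \emph{cell of level} $l$ is a fibre of a composite
\[
\pi_{l-1,i_{l-1}}\circ\cdots\circ\pi_{0,i_0}\colon\Omega_0\to\Omega_l.
\]
The cells of level $0$ are the one-element subsets of $\Omega_0$.
\end{defn}

A cell of level $l$ has $2^{m-m/2^l}$ elements, so a cell determines its level. There are at most $T^l2^{m/2^l}$ cells of level $l$.

\begin{lemma}\label{lem:petals}
A cell $O$ of level $l<L$ is contained in cells $O^1,\dots,O^T$ of level $l+1$ for which the sets $O^i\setminus O$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Write $O=\rho^{-1}(\omega)$, with $\rho$ a composite as above. Let $O^i$ be the fibre of $\pi_{l,i}\circ\rho$ containing $O$. For $i\ne i'$ the map $(\pi_{l,i},\pi_{l,i'})$ is injective, and so $O^i\cap O^{i'}=O$.
\end{proof}

\subsection{The support}

Let $B$ be the set of sequences of $2T+L$ subsets of $\Omega_0$ which consist, in any order, of
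\begin{itemize}
\item $T$ empty sets,
\item $T$ cells of level $L$, and
\item one cell of each of the levels $0,\dots,L-1$.
\end{itemize}
By passing to indicator functions, we regard $B$ as a subset of $\{0,1\}^n$ with $n=(2T+L)2^m$.

\begin{lemma}\label{lem:size}
For large $\kappa$ we have $\log|B|\le4T\kappa^2$.
\end{lemma}
\begin{proof}
There are at most $(L+2)^{2T+L}$ ways to decide which positions are empty and to assign levels to the others. The cells of level $L$ can then be chosen in at most $T^{(L+1)T}$ ways, and the remaining cells in at most $T^{L^2}2^{2m}$ ways. Thus
\[
\log|B|\le(2T+L)\log(L+2)+(L+1)T\kappa+L^2\kappa+2m.
\]
The right side is $(3+o(1))T\kappa^2$.
\end{proof}

\begin{lemma}\label{lem:steps}
For every $b\in B$, at least $2^{mT}$ vectors in $\{0,1\}^n$ have the form $\sum_{i=1}^T|b_i-b|$ with $b_1,\dots,b_T$ distinct elements of $B\setminus\{b\}$.
\end{lemma}
\begin{proof}
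For $1\le i\le T$ and $\omega\in\Omega_0$, form $b(i,\omega)$ from $b$ by making the following changes simultaneously:
\begin{itemize}
\item replace every cell $O$ of level less than $L$ by $O^i$;
\item replace the $i$th cell of level $L$ of $b$ by the empty set;
\item replace the $i$th empty set of $b$ by $\{\omega\}$.
\end{itemize}
The number of empty sets and the number of cells of each level are unchanged, so $b(i,\omega)\in B$.

The vector $|b(i,\omega)-b|$ is supported on the sets $O^i\setminus O$, on the $i$th cell of level $L$, and on the element $\omega$ in the $i$th empty position. By Lemma \ref{lem:petals}, these supports are disjoint for different $i$. Therefore
\[
\sum_{i=1}^T|b(i,\omega_i)-b|\in\{0,1\}^n
\]
for all $\omega_1,\dots,\omega_T\in\Omega_0$. The element $\omega_i$ can be read off from this sum in the $i$th empty position of $b$. So the $2^{mT}$ sums are distinct.
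\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Consider $h=\sum_{b\in B}c_bx^b$, at first with indeterminate coefficients. For $b\in B$,
\[
\frac{c_b}{h_b}=\sum_{r\ge0}(-1)^r\Bigl(\sum_{b'\ne b}\frac{c_{b'}}{c_b}\,x^{|b'-b|}\Bigr)^{r}.
\]
Let $v=\sum_i|b_i-b|$ be one of the vectors of Lemma \ref{lem:steps}. The coefficient of $x^v$ in this series is a polynomial in the ratios $c_{b'}/c_b$. It contains the monomial $\prod_i(c_{b_i}/c_b)$ with coefficient $(-1)^TT!$, so it is not the zero polynomial. There are only finitely many pairs $(b,v)$. We may therefore give the $c_b$ nonzero rational values at which none of these polynomials vanishes.

Put $s=2^{4T\kappa^2}$. Then $\|h\|\le s$ by Lemma \ref{lem:size}, and the inverse of $h$ at each $b$ has at least $2^{mT}$ multilinear monomials. Since $\kappa\le\log\log s$,
\[
mT=T^2\kappa^2=\frac{(\log s)^2}{16\kappa^2}\ge\frac{(\log s)^2}{16(\log\log s)^2}.
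\]
\end{proof}

\begin{remark}
Theorem \ref{thm:inverse} concerns the intermediate series in the method of \cite{BV}. It does not produce a sparse multiple of $h$ with a dense quotient.
\end{remark}

\section*{Appendix}

For completeness we give the sampling argument of \cite{BSV}, which is a form of the approximate Carath\'eodory theorem.

\begin{lemma}\label{lem:appendix}
Let $d\ge1$ and $A\subset\{0,\dots,d\}^n$. If the convex hull of $A$ has at most $s$ vertices, then $|A|\le s^N$, where $N=\lceil2d^2\ln(4s)\rceil$.
\end{lemma}
\begin{proof}
The affine span of $A$ has dimension less than $s$. So there is a set $J$ of fewer than $s$ coordinates which separates its points.

Write $a\in A$ as the mean of a probability distribution on the vertices, and let $\bar v$ be the average of $N$ independent samples. By Hoeffding's inequality \cite{Hoe}, for each coordinate $i$,
\[
\Pr\bigl(|\bar v_i-a_i|\ge\tfrac12\bigr)\le2\exp\bigl(-N/(2d^2)\bigr)\le\frac1{2s}.
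\]
Hence some $N$-tuple of vertices satisfies $|\bar v_i-a_i|<\frac12$ for all $i\in J$. Rounding recovers these coordinates of $a$, and so the tuple determines $a$. There are at most $s^N$ tuples.
\end{proof}

\end{document}
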